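\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\rad}{\mathfrak r}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oo}{^{\mathrm{o}}}

\begin{document}

\title[Derived subgroups of o-minimal groups]{A short proof of the definability of derived subgroups in linear and simply-connected o-minimal groups}
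\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baro's theorem that a connected o-minimal group which is linear or simply-connected has a definable derived subgroup. The proof needs neither the solvable nor the semialgebraic case, and it uses no higher homotopy groups and no locally definable groups. In the linear case it lowers the bound on the commutator width to the dimension of the derived subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected group definable in an o-minimal expansion $\mathcal R$ of a real closed field $R$. Write $[G,G]_n$ for the set of products of $n$ commutators, with $[G,G]_0=\{1\}$. These sets are definable, but their union $G'$ need not be, as an example of A.~Conversano shows (see \cite[\S1]{BJO}). The least $n$ with $G'=[G,G]_n$, if there is one, is the \emph{commutator width} of $G$.

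The group $G'$ is definable if $G$ is linear and semialgebraic, by A.~Pillay \cite{P}, and if $G$ is solvable, by E.~Baro, E.~Jaligot and M.~Otero \cite{BJO}. O.~Fr\'econ \cite{F} showed that $G'Z(G)/Z(G)$ is always definable. Baro \cite[Thms.\,3.1 and 4.8]{B} settled the linear and the simply-connected cases. For the first he combines \cite{P} with \cite{BJO}. For the second he analyses a minimal counterexample, and this requires normal connected definable subgroups to be simply-connected as well. He gets that from W.~Browder's theorem on $\pi_2$ of H-spaces \cite{Br}, through o-minimal homotopy theory and definable fibrations. He then concludes with \cite{BJO} and the theory of locally definable covers.

\medskip
\emph{We give a direct proof of both results. If $G$ is linear, then $G'$ is a connected semialgebraic group with Lie algebra $[\g,\g]$, and the commutator width of $G$ is at most $\dim(G')$ (Theorem \ref{linear}). If $G$ is simply-connected, then $[A,B]$ is a normal connected definable subgroup for all normal connected definable subgroups $A$ and $B$ (Theorem \ref{sc}).}

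\medskip
The bound obtained in \cite{B} is $\dim(G)+\dim(G')-\dim(G'')$.

Both cases start from one observation, made in Section \ref{s:prelim}: the commutator of a connected group with its radical is always definable. In Section \ref{s:linear} we multiply this subgroup by a Levi subgroup, which gives the linear case. In Section \ref{s:sc} we factor it out. What is left to prove is that a certain finitely generated abelian group is finite, and we do so by bounding its finite quotients. Simple connectedness is used once, to lift a homomorphism through a finite cover. It never has to be passed on to a subgroup or a quotient.

Several ingredients are known, and we prove them again because the proofs are brief. Lemma \ref{central} comes from \cite{BJO}, where Proposition \ref{radical} also appears under an additional hypothesis on central extensions. The finiteness in Claim \ref{c:finite}, and the description of a central extension by finitely many central elements, are due to E.~Hrushovski, Y.~Peterzil and Pillay \cite[Cor.\,5.3 and Thm.\,2.1]{HPP}. Claim \ref{c:gen} is close to \cite[Lem.\,3.2]{CP} and \cite[Thm.\,1.3]{C}. Conversano and Pillay \cite[Prop.\,5.1]{CP} already showed that Levi subgroups are definable when $G$ is linear or its semisimple part has finite fundamental group, in the latter case by means of universal covers.

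\section{Preliminaries}\label{s:prelim}

Definability is in $\mathcal R$, with parameters, and \emph{connected} means definably connected. We use definable choice, piecewise differentiability and cell decomposition \cite{vdD}, and the elementary properties of dimension, quotients and the identity component $G\oo$ of a definable group \cite{O}. A connected definable group is \emph{simply-connected} if its o-minimal fundamental group is trivial. The \emph{radical} $R(G)$ is the largest normal connected solvable definable subgroup of $G$. We put $[x,y]=x^{-1}y^{-1}xy$, and we write Lie algebras in gothic letters.

Besides textbook Lie theory, we quote three facts.

\begin{fact}[{\cite[\S2]{PPS00}; see also \cite[\S3]{BBO} and \cite[\S1]{CP}}]\label{lie}
Let $G$ be a connected definable group, and let $H$ and $K$ be connected definable subgroups.
\begin{enumerate}
\item $\dim(H)=\dim(\h)$, and $H\leq K$ if and only if $\h\subseteq\fk$.
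\item $H$ is normal if and only if $\h$ is an ideal, and then $\Lie(G/H)=\g/\h$.
\item The adjoint representation of $G$ is definable and has kernel $Z(G)$. The group $G$ is abelian if and only if $\g$ is.
\item The Lie algebra of $G/R(G)$ is semisimple. If $R(G)\neq1$, then $G$ has a non-trivial normal connected abelian definable subgroup.
\end{enumerate}
\end{fact}

\begin{fact}[{Chevalley; see \cite[Cor.\,7.9]{Bo} and \cite[Lem.\,2.4]{PPS02}}]\label{chevalley}
For every subalgebra $\h$ of $\gl(n,R)$, the algebra $[\h,\h]$ is the Lie algebra of an algebraic subgroup of $\GL(n,R)$, and hence of a connected semialgebraic subgroup.
\end{fact}

\begin{fact}[{\cite[\S2]{EO}}]\label{cover}
A surjective definable homomorphism with finite kernel from a connected definable group onto a simply-connected one is an isomorphism.
\end{fact}

\begin{lemma}\label{central}
Let $A$ and $B$ be normal connected definable subgroups of a definable group $G$, and suppose that $M:=[A,B]$ centralizes $B$. Then $M$ is definable and connected, and $M\subseteq[G,G]_{\dim(M)}$.
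\end{lemma}

\begin{proof}
We have $M\leq Z(B)$, so for each $a\in A$ the map $b\mapsto[a,b]$ is a homomorphism $B\to Z(B)$. Its image $M_a$ is a connected definable subgroup of $Z(B)$ which consists of commutators. Start from the trivial group and keep multiplying by some $M_a$ not yet contained in the product. Every step raises the dimension. So the process stops, necessarily at $M$, after at most $\dim(M)$ steps.
\end{proof}

\begin{proposition}\label{radical}
Let $G$ be a connected definable group. Then $N:=[G,R(G)]$ is definable and connected, and $N\subseteq[G,G]_{\dim(N)}$.
\end{proposition}

\begin{proof}
We use induction on $\dim(G)$. If $R(G)$ is central, then $N=1$. Otherwise $G/Z(G)$ has a non-trivial radical, so it has a non-trivial normal connected abelian definable subgroup. Let $V$ be the identity component of its preimage in $G$. Then $V$ is normal and not central, and $V'\leq Z(G)$. In particular $V\leq R(G)$.

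Put $M:=[V,V]$ if $V$ is not abelian, and $M:=[G,V]$ if it is. In both cases $M$ is normal, centralizes $V$ and satisfies $1\neq M\leq N\leq R(G)$. By Lemma \ref{central} it is definable, connected and contained in $[G,G]_{\dim(M)}$. Since $R(G/M)=R(G)/M$, the induction hypothesis shows that $N/M$ is definable and connected, and that its elements are products of $\dim(N/M)$ commutators of $G/M$. Lifting these commutators to $G$ finishes the proof.
\end{proof}

\section{Linear groups}\label{s:linear}

Connected semisimple definable groups are known to be perfect and of finite commutator width \cite[\S3]{HPP}. That is all we need for the definability statements, and the only purpose of the next lemma is to make the width explicit. In \cite{B} this bound is extracted from the proof of \cite[Cor.\,3.3]{P}; see \cite{D} for sharper bounds under additional hypotheses.

\begin{lemma}\label{semisimple}
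Let $S\leq\GL(n,R)$ be a connected semialgebraic group whose Lie algebra $\s$ is semisimple. Then $S=[S,S]_{\dim(S)}$.
\end{lemma}

\begin{proof}
Place $S$ in a semialgebraic family defined over $\mathbb Q$. Being a connected group with a semisimple Lie algebra of a given dimension is a first-order condition on the parameters, by cell decomposition and Cartan's criterion. The conclusion is first-order too, so we may assume that $R=\R$.

Let $\s=\fk\oplus\fp$ be a Cartan decomposition, and let $\ft\subseteq\fk$ and $\fa\subseteq\fp$ be maximal abelian subspaces. As $S$ is linear, its centre is finite and $S=K\exp(\fp)$ with $K$ compact and connected. Hence every element of $S$ is a conjugate of an element of $\exp(\ft)$ times a conjugate of an element of $\exp(\fa)$ \cite[Thms.\,4.36, 6.31 and 6.51]{K}. Both $\ft$ and $\fa$ have dimension at most the rank $r$ of $\s_\C$, and $3r\leq\dim(S)$. So it suffices to span $\fa$ by vectors $U$ with $\exp(\R U)\subseteq[S,S]_1$, and $\ft$ by vectors $U$ with $\exp(\R U)\subseteq[S,S]_2$.

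For $\fa$ take the vectors dual to the restricted roots. For each such $U$ there is $w\in K$ with $\Ad(w)U=-U$ \cite[Prop.\,6.52]{K}, and then $\exp(uU)=[w,\exp(uU/2)]$.

The Killing form $\kappa$ is definite on $\fk$ and on $\fp$, and $\ft$ acts on both by commuting skew-symmetric operators. So $\s$ is the sum of the centralizer of $\ft$ and of planes $\langle X,Y\rangle$, each contained in $\fk$ or in $\fp$, on which
$$[T,X]=\alpha(T)Y,\qquad [T,Y]=-\alpha(T)X\qquad(T\in\ft)$$
for a linear form $\alpha\neq0$. The vector $U:=[X,Y]\in\fk$ commutes with $\ft$, so it lies in $\ft$. Since $\kappa(T,U)=\alpha(T)\kappa(Y,Y)$, its orthogonal in $\ft$ is $\ker(\alpha)$. These vectors $U$ therefore span $\ft$, because $\s$ has trivial centre. Moreover $\alpha(U)\neq0$, so $\langle U,X,Y\rangle$ is a copy of $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\R)$ in which $U$ spans $\mathfrak{so}(2)$. As $\SL(2,\C)$ is simply-connected, the inclusion of this subalgebra in $\gl(n,\R)$ integrates to a homomorphism from $\SU(2)$ or $\SL(2,\R)$ to $S$, which maps $\mathrm{SO}(2)$ onto $\exp(\R U)$.

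It remains to write a rotation as a product of two commutators in each of these two groups. In $\SU(2)$ one suffices, as above, because $\mathrm{diag}(i,-i)$ inverts all rotations. In $\SL(2,\R)$ the commutator of $\mathrm{diag}(2,\frac12)$ and $\left(\begin{smallmatrix}1&1\\u&1+u\end{smallmatrix}\right)$ has trace $2-9u/4$. Thus every rotation other than $\pm I$ is $\GL(2,\R)$-conjugate to a commutator, and so is one itself. Finally, $-I$ is the square of such a rotation.
\end{proof}

\begin{theorem}\label{linear}
Let $G$ be a connected definable subgroup of $\GL(n,R)$. Then $G'$ is connected and semialgebraic, $\Lie(G')=[\g,\g]$, and $G'=[G,G]_{\dim(G')}$.
\end{theorem}

\begin{proof}
Let $N:=[G,R(G)]$ and $\rad:=\Lie(R(G))$. By Levi's theorem, $\g=\s\oplus\rad$ for a semisimple subalgebra $\s=[\s,\s]$. Fact \ref{chevalley} gives connected semialgebraic groups $D$ and $S$ with Lie algebras $[\g,\g]$ and $\s$. By Fact \ref{lie}, both lie in $G$, and $D$ is normal with abelian quotient. Lemma \ref{semisimple} and Proposition \ref{radical} now yield
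$$SN\subseteq[G,G]_{\dim(S)+\dim(N)}\subseteq G'\subseteq D.$$
As $R(G)/N$ is central in $G/N$, we have $[\g,\rad]\subseteq\n\subseteq\rad$, and therefore
$$\Lie(D)=\s+[\g,\rad]\subseteq\s\oplus\n\subseteq\Lie(SN).$$
Hence $D\leq SN$, and all the inclusions in both displays are equalities. In particular $G'=D$ and $\dim(G')=\dim(S)+\dim(N)$.
\end{proof}

\section{Simply-connected definable groups}\label{s:sc}

\begin{proposition}\label{derived}
Let $C$ be a normal connected definable subgroup of a simply-connected definable group $G$. Then $C'$ is definable.
\end{proposition}

\begin{proof}
The subgroup $N:=[C,R(C)]$ of $C'$ is normal in $G$, and it is definable and connected by Proposition \ref{radical}. So it suffices to prove that $H:=C/N$ has a definable derived subgroup. The radical $R(C)/N$ of $H$ is central, so it is the identity component of $Z:=Z(H)$. By Levi's theorem, $\h=\z\oplus\s$ with $\s=[\h,\h]$ semisimple.

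Let $S:=\mathrm{Aut}(\s)\oo$. All derivations of $\s$ are inner, so $S$ is a connected semialgebraic linear group with Lie algebra isomorphic to $\s$. The action of $G$ on $H$ by conjugation induces a definable homomorphism
$$\rho:G\to S,$$
whose restriction to $C$ induces $\pi:H\to S$. Since $\Ad(H)$ fixes $\z$ pointwise, $\ker(\pi)=Z$. Comparing dimensions, we see that $\pi$ is onto, and hence so is $\rho$.

\begin{claim}\label{c:finite}
The set $Z\cap[H,H]_n$ is finite for every $n$.
\end{claim}

\begin{proof}
For a definable $\mathcal C^1$-curve $x$ in $H$, let $x^{-1}\dot x\in\h$ be its velocity translated to the identity, and let $\delta(x)$ be the class of $x^{-1}\dot x$ in $\h/\s$. The translated velocity of a product $xy$ is $\Ad(y^{-1})(x^{-1}\dot x)+y^{-1}\dot y$, and $\Ad(H)$ acts trivially on $\h/\s$. So $\delta(xy)=\delta(x)+\delta(y)$, and $\delta$ vanishes on products of commutators of curves.

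Suppose that $Z\cap[H,H]_n$ is infinite. Then there is an injective definable map $z$ from an open interval into it. By definable choice, $z=[x_1,y_1]\cdots[x_n,y_n]$ for definable maps $x_i$ and $y_i$, which are $\mathcal C^1$ on some subinterval. There $z^{-1}\dot z\in\z\cap\s=0$, so $z$ is constant, a contradiction.
\end{proof}

Let $d:=\dim(S)$. By Lemma \ref{semisimple}, $\pi$ maps $[H,H]_d$ onto $S$. Choose a definable section $\sigma:S\to[H,H]_d$ of $\pi$ with $\sigma(1)=1$, and put
$$c(x,y):=\sigma(xy)^{-1}\sigma(x)\sigma(y)\in Z\cap[H,H]_{3d}.$$
By Claim \ref{c:finite}, the definable map $c$ takes finitely many values. Let $\Gamma\leq Z$ be the finitely generated abelian group which they generate.

\begin{claim}\label{c:gen}
The group $H'$ is perfect and equals $\sigma(S)\Gamma$.
\end{claim}

\begin{proof}
By the definition of $\Gamma$, the set $L:=\sigma(S)\Gamma$ is a subgroup of $H'$. Since $H=LZ$, we have $H'=L'\leq L\leq H'$.
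\end{proof}

\begin{claim}\label{c:gamma}
The group $\Gamma$ is finite.
\end{claim}

\begin{proof}
Let $K:=\ker(\rho)$. An infinite finitely generated abelian group has arbitrarily large finite quotients. So it is enough to show that every finite quotient $F=\Gamma/\Delta$ has order at most $[K:K\oo]$.

The map $(x,\gamma\Delta)\mapsto\sigma(x)\gamma\Delta$ identifies $E:=H'/\Delta$ with the set $S\times F$, with the multiplication
$$(x,a)(y,b)=(xy,\bar c(x,y)ab),$$
where $\bar c$ is $c$ modulo $\Delta$. The map $\bar c$ is definable, since $c$ is definable and has finite image. Thus $E$ is a perfect definable group, and the projection $p:E\to S$ is a surjective homomorphism with central kernel $F$.

The identity component of $\{(g,e)\in G\times E:\rho(g)=p(e)\}$ projects onto $G$ with finite kernel. By Fact \ref{cover}, it is the graph of a definable homomorphism $\lambda:G\to E$, and $p\circ\lambda=\rho$. As $\rho$ is onto, $E=\lambda(G)F$, and so $E=E'\leq\lambda(G)$. It follows that $F=\lambda(K)$. Since $F$ is finite, $\lambda$ is trivial on $K\oo$, which gives the bound.
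\end{proof}

By Claims \ref{c:gen} and \ref{c:gamma}, $H'$ is a finite union of translates of the definable set $\sigma(S)$.
\end{proof}

\begin{theorem}\label{sc}
If $A$ and $B$ are normal connected definable subgroups of a simply-connected definable group $G$, then so is $[A,B]$.
\end{theorem}

\begin{proof}
The commutators $[a,b]$, with $a\in A$ and $b\in B$, form a connected definable set containing $1$. Hence any definable subgroup which contains $[A,B]$ contains it in its identity component. It follows that $[A,B]\leq C:=(A\cap B)\oo$, and that $[A,B]$ is connected as soon as it is definable.

Consider the chain of normal subgroups of $G$
$$C'\leq[A,C]\leq[B,A]\leq C.$$
The first is definable by Proposition \ref{derived}. Modulo $C'$, the group $[A,C]$ centralizes $C$, so $[A,C]$ is definable by Lemma \ref{central}. Modulo $[A,C]$, the group $[B,A]$ centralizes $A$, so the same lemma shows that $[B,A]=[A,B]$ is definable.
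\end{proof}

\end{document}
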